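\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmone}{Theorem 1}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{quesone}{Question 1}
\newtheorem*{questwo}{Question 2}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Xb}{\overline X}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\ord}{ord}

\begin{document}

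\title{Effective divisors and Cox rings of Deligne--Lusztig varieties of Coxeter type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide, for every finite group of Lie type, whether the compactified Deligne--Lusztig variety of a Coxeter element has a finitely generated Cox ring. For an almost simple group and in dimension at least two, this happens only for $\SL_3(\FF_2)$ and $\SL_3(\FF_3)$. In all other cases the cone of effective divisors is not finitely generated. On the other hand, we prove that the sections of homogeneous line bundles always form a finitely generated ring, and we give a sharp vanishing theorem for them.
\end{abstract}

\section{Introduction}

In this paper, we study the sections of line bundles on compactified Deligne--Lusztig varieties. We consider the varieties attached to Coxeter elements, for all finite groups of Lie type, including the Suzuki and Ree groups. We first fix notation and recall the earlier results. Let $G$ be a simply connected semisimple group over $k=\overline{\FF}_p$, and let $F\colon G\to G$ be an endomorphism of which some power is a Frobenius endomorphism. Write $\Bcal$ for the flag variety. Choose one simple reflection in each $F$-orbit, list them as $s_1,\dots,s_r$, and put $w=s_1\cdots s_r$. Deligne and Lusztig (\cite{DL}) attach to this word the variety
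\[
\Xb=\left\{(B_0,\dots,B_r)\in\Bcal^{r+1}\ \middle|\ \begin{array}{l} B_{i-1},B_i\text{ are in relative position }s_i\text{ or }1,\\ B_r=F(B_0)\end{array}\right\},
\]
which we call a Coxeter variety. It is smooth and projective of dimension $r$, and the finite group $G^F$ acts on it. The equations $B_{i-1}=B_i$ define divisors $D_1,\dots,D_r$, whose complement is the usual Deligne--Lusztig variety $X=X(w)$. Each weight $\lambda$ gives a line bundle $\Lcal(\lambda)$ on $\Bcal$, which we pull back to $\Xb$ through $B_0$. We call these line bundles homogeneous. For example, if $G^F=\SL_{r+1}(\FF_q)$ and the $s_i$ are in the standard order, then $X$ is Drinfeld's half-space over $\FF_q$, and $\Xb$ is the iterated blow-up of $\PP^r$ along all $\FF_q$-rational linear subspaces.

Most of the work on divisors on $\Xb$ concerns ampleness, because of its bearing on the affineness of $X$ (\cite[\S9]{DL}, \cite{OR}, \cite{He}), or the canonical bundle (\cite{HansenK}). The case of $\SL_{r+1}$ was studied by Cascini--Tanaka (\cite{CT}) and Langer (\cite{Langer}) as a source of pathologies in positive characteristic. Our subject is the following pair of problems.

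\begin{quesone}
For which weights $\lambda$ does a power of $\Lcal(\lambda)$ have a nonzero section on $\Xb$?
\end{quesone}

\begin{questwo}
For which groups is the Cox ring of $\Xb$ finitely generated?
\end{questwo}

Here the Cox ring is the ring of sections of all tensor products of a fixed set of line bundles forming a basis of $\Pic(\Xb)_\QQ$. Question 1 asks for the analogue of the Borel--Weil theorem. Question 2 asks when $\Xb$ is a Mori dream space in the sense of Hu--Keel (\cite{HK}), as flag varieties and Bott--Samelson varieties always are. The closest result that we know is due to Cheng and van Dobben de Bruyn.

\begin{thmone}[\cite{CvD}]
Let $m>3$ be prime to $p$. The blow-up of $\PP^2_k$ at the $m^2$ points $x_0^m=x_1^m=x_2^m$ contains irreducible curves of arbitrarily negative self-intersection.
\end{thmone}

Taking $m=q-1$, one gets a negative answer to Question 2 for $\SL_3(\FF_q)$ with $q\geq5$. A few other Coxeter surfaces can be treated through their relation to supersingular K3 surfaces; see \cite{DK} for $\SL_3(\FF_4)$. To our knowledge, neither question has been answered for general groups. We answer both.

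We begin with Question 1. Let $H_i$ be the class on $\Xb$ of the fundamental weight attached to $s_i$. We will see that in $\Pic(\Xb)_\QQ$ every homogeneous line bundle is a combination of the $H_i$, and that
\[
D_i=\sum_j A_{ij}H_j
\]
for an explicit invertible matrix $A$, which is a deformation of a Cartan matrix. Write $A^{-1}=(m_{ij})$. Let $\alpha_i$ be the simple root of $s_i$, and put $\beta_i=s_r\cdots s_{i+1}(\alpha_i)$.

\begin{thma}
Let $D=\sum a_iD_i$ with $a_i\in\QQ$.
\begin{enumerate}
\item[(1)] A positive multiple of $D$ has a nonzero section if and only if $a_i\geq0$ for all $i$. In particular, a positive power of $\Lcal(\lambda)$ has a nonzero section if and only if
\[
\langle (F^*-w)^{-1}\lambda,\beta_i^\vee\rangle\geq0\qquad(1\leq i\leq r).
\]
\item[(2)] Assume $r\geq2$. A positive multiple of $D$ defines a nonempty linear system without fixed components if and only if $m_{jj}a_i\geq m_{ji}a_j$ for all $i,j$.
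\item[(3)] $D$ is nef if and only if it is a non-negative combination of the $H_i$.
\end{enumerate}
\end{thma}

For example, take $G^F=\Sp_6(\FF_q)$ with the standard numbering. Then $x_1H_1+x_2H_2+x_3H_3$ has an effective multiple exactly when
\[
\begin{cases}
(q^2+1)x_1+q(q+1)x_2+2q^2x_3\geq0\\
x_1+(q+1)x_2+2qx_3\geq0\\
x_1+(q+1)x_2+(q^2+q+1)x_3\geq0.
\end{cases}
\]
For $r=2$, part (1) follows from the Hodge index theorem, and for $\SL_{r+1}$ it can be obtained by counting multiplicities of hypersurfaces along rational subspaces. Our proof is the same for all groups. It uses the induction on strata by intersection-sum cones, which is due to Goldring and Koskivirta (\cite{GK1,GK2}) and was carried out for Hilbert--Blumenthal varieties in \cite{Kos}. We also obtain:

\begin{thmb}
The ring $\bigoplus_{a\in\ZZ^r}H^0(\Xb,\Ocal(\sum a_iD_i))$ is a finite module over a graded polynomial subring in $2r$ variables.
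\end{thmb}

Each $D_i$ has many irreducible components, so Theorem B concerns only a small part of the Cox ring. To study the whole ring, we compare $\Xb$ with the Coxeter varieties of Levi subgroups. These occur as the components of the intersections of the $D_i$.

\begin{thmc}
Let $Y$ be an irreducible component of an intersection of some of the $D_i$. There is a morphism $\varphi\colon\Xb\to Y$ whose restriction to $Y$ is the identity.
\end{thmc}

On the open part $X$, maps of this kind go back to Lusztig (\cite[\S2]{Lu}, see also \cite{BR}). For $\SL_{r+1}$ they are linear projections, and for the unitary group in five variables they appear in the work of Cheng (\cite{Cheng}). The point of Theorem C is that they always extend over the boundary. Our main result is the following answer to Question 2.

\begin{thmd}
Assume that $G$ is almost simple and $r\geq2$. The following are equivalent:
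\begin{enumerate}
\item[(i)] The Cox ring of $\Xb$ is finitely generated.
\item[(ii)] The cone of effective divisors of $\Xb$ is finitely generated.
\item[(iii)] $(G,F)$ is the split group $\SL_3$ over $\FF_2$ or $\FF_3$.
\end{enumerate}
\end{thmd}

In particular, no Coxeter variety of dimension at least $3$ attached to an almost simple group is a Mori dream space. Theorem C reduces the proof to the type $A_3$ and to the seven families of Coxeter surfaces. In each case other than (iii) we find a fibered surface whose fiber components do not span the orthogonal complement of the fiber.

The paper is organized as follows. Section 2 collects the facts on $\Xb$ that we need and computes the matrix $A$. Theorems A and B are proved in section 3, and Theorem C in section 4. Section 5 treats the groups of small rank and deduces Theorem D.

\section{Deligne--Lusztig varieties}

\subsection{Preliminaries}

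We call a subgroup of $G$ rational if it is $F$-stable. Let $S$ be the set of simple reflections. For $t\in S$, let $\alpha_t$ be the simple root, $\omega_t$ the fundamental weight, and $\pi_t$ the projection from $\Bcal$ to the variety of parabolic subgroups of type $S\setminus\{t\}$. We normalize $\Lcal(\lambda)$ to have degree $\langle\lambda,\alpha_t^\vee\rangle$ on the lines of type $t$ in $\Bcal$. Thus $\Lcal(\omega_t)$ is the pullback by $\pi_t$ of an ample line bundle.

We have $F\circ\pi_t=\pi_{F(t)}\circ F$. Pullback by $F$ defines an endomorphism $F^*$ of the weight lattice, and $F^*\omega_{F(t)}$ is a positive multiple of $\omega_t$. A power of $w^{-1}F^*$ is a scalar greater than $1$, so $F^*-w$ is invertible over $\QQ$. We will use the following known results.

\begin{theorem}\label{known}\ 
\begin{enumerate}
\item[(1)] {\upshape(\cite[9.11]{DL}, \cite[\S2.3]{DMR})} The variety $\Xb$ is smooth and projective of dimension $r$. The $D_i$ are smooth divisors which meet transversally.
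\item[(2)] {\upshape(\cite[4.8]{Lu})} The variety $\Xb$ is irreducible.
\item[(3)] {\upshape(\cite[2.5]{Lu})} If $(B_0,\dots,B_r)\in X$, then $B_0$ is opposite to every rational Borel subgroup.
\end{enumerate}
\end{theorem}

The cyclic shift $(B_0,\dots,B_r)\mapsto(B_1,\dots,B_r,F(B_1))$ is a bijective morphism from $\Xb$ to the Coxeter variety of the word $(s_2,\dots,s_r,F(s_1))$. It preserves the open parts. Hence (3) holds for all the $B_i$.

\subsection{Line bundles}

For $0\leq m\leq r$, write $L_m(\lambda)\in\Pic(\Xb)_\QQ$ for the pullback of $\Lcal(\lambda)$ through $B_m$. Thus $H_i=L_0(\omega_{s_i})$ and $L_r(\lambda)=L_0(F^*\lambda)$. As in \cite[\S9]{DL}, we have
\begin{equation}\label{step}
L_i(\chi)-L_{i-1}(s_i\chi)=\langle\chi,\alpha_i^\vee\rangle D_i.
\end{equation}
Indeed, the variety of pairs in position $s_i$ or $1$ is a $\PP^1$-bundle over $\Bcal$. On it, the two sides have the same degree on the fibers and the same restriction to the diagonal. Summing \eqref{step} gives
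\begin{equation}\label{telescope}
L_0(F^*\chi-w\chi)=\sum_i\langle\chi,\beta_i^\vee\rangle D_i.
\end{equation}

\begin{lemma}\label{classes}\ 
\begin{enumerate}
\item[(1)] If $t$ lies in the $F$-orbit of $s_i$, then each $L_m(\omega_t)$ is a positive multiple of $H_i$.
\item[(2)] Each $H_i$ is base point free, and $\sum H_i$ is ample.
\item[(3)] The map $\pi_{s_i}(B_0)$ takes finitely many values on $D_i$. In particular $H_i|_{D_i}=0$.
\item[(4)] One has $D_i=\sum_jA_{ij}H_j$ with $A_{ij}\leq0$ for $i\neq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\pi_t(B_{m-1})=\pi_t(B_m)$ unless $t=s_m$. Since $t$ occurs at most once in the word, $\pi_t(B_m)$ is $\pi_t(B_0)$ or $\pi_t(F(B_0))$, and these two agree if $t$ does not occur. Going once around the orbit of $s_i$ gives (1). It also shows that $B_0$ determines all the $B_m$. Hence $\Xb\to\Bcal$ is finite, which gives (2). On $D_i$ we have $\pi_t(B_0)=\pi_t(F(B_0))$ for every $t$ in the orbit of $s_i$. So $\pi_{s_i}(B_0)$ is fixed by $F^d$, where $d$ is the size of the orbit. This proves (3). Finally, \eqref{step} for $\chi=\omega_{s_i}$ reads
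\begin{equation}\label{matrix}
D_i=L_i(\omega_{s_i})+L_{i-1}(\omega_{s_i})+\sum_{t\neq s_i}\langle\alpha_i,\alpha_t^\vee\rangle L_{i-1}(\omega_t).
\end{equation}
Together with (1), this defines $A$ and proves (4).
\end{proof}

For a split group over $\FF_q$, we find $A_{ii}=q+1$, $A_{ij}=\langle\alpha_i,\alpha_j^\vee\rangle$ for $i<j$, and $A_{ij}=q\langle\alpha_i,\alpha_j^\vee\rangle$ for $i>j$.

\subsection{The boundary strata}

For $J\subset\{1,\dots,r\}$, put $\Xb_J=\bigcap_{i\notin J}D_i$. This stratum is smooth of pure dimension $|J|$. The points of $\Xb_\emptyset$ are the rational Borel subgroups, and $G^F$ permutes them transitively.

\begin{lemma}\label{transitive}
Every component of $\Xb_J$ meets $\Xb_\emptyset$. Consequently:
\begin{enumerate}
\item[(1)] $G^F$ permutes the components of $\Xb_J$ transitively.
\item[(2)] For $x\in\Xb$, there is a point of $\Xb_\emptyset$ lying on all the boundary components that pass through $x$.
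\end{enumerate}
\end{lemma}

\begin{proof}
We use Lemma \ref{positive} below, whose proof is independent of this one. It shows that on $\Xb_J$ the ample class $\sum H_i$ is a combination of the $D_j$ with $j\in J$. Thus a component of positive dimension meets $\Xb_{J\setminus\{j\}}$ for some $j$, and we conclude by induction. For (2), apply this to the smallest stratum containing $x$.
\end{proof}

Let $S_J\subset S$ be the union of the orbits of the $s_j$ with $j\in J$. A point of $\Xb$ lies in $\Xb_J$ exactly when all the $B_i$ lie in one rational parabolic subgroup of type $S_J$. For a given such subgroup, these points form the Coxeter variety of its Levi quotient for the subword $(s_j)_{j\in J}$. By Theorem \ref{known}(2), the components of $\Xb_J$ therefore correspond to the rational parabolic subgroups of type $S_J$.

\section{Cones of homogeneous line bundles}

\subsection{Positivity}

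Write $A_J$ for the principal submatrix of $A$ indexed by $J$. By Lemma \ref{classes}(3), on $\Xb_J$ we have $D_i=\sum_{j\in J}A_{ij}H_j$ for $i\in J$.

\begin{lemma}\label{positive}
For every $J$, one has $\det A_J>0$, and the entries of $A_J^{-1}$ are non-negative.
\end{lemma}

\begin{proof}
We argue by induction on $|J|$. Fix $j\in J$ and put $J'=J\setminus\{j\}$. The row vector $(c_i)_{i\in J'}=-(A_{ji})_{i\in J'}A_{J'}^{-1}$ is non-negative. On $\Xb_J$ we have
\[
D_j+\sum_{i\in J'}c_iD_i=\delta H_j,\qquad \delta=\det A_J/\det A_{J'}.
\]
The left side is a nonzero effective divisor and $H_j$ is nef, so $\delta>0$. The $j$th row of $A_J^{-1}$ has the entries $1/\delta$ and $c_i/\delta$.
\end{proof}

Since the principal minors of $A^{-1}$ are quotients of principal minors of $A$, we obtain
\begin{equation}\label{minors}
m_{ij}\geq0,\qquad m_{ii}>0,\qquad m_{ii}m_{jj}>m_{ij}m_{ji}\quad(i\neq j).
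\end{equation}
The same inequalities hold for the entries $m^J_{ij}$ of $A_J^{-1}$.

\subsection{Induction on strata}

\begin{proposition}\label{induction}
Let $E$ be a $G^F$-stable effective $\QQ$-divisor on $\Xb_J$ of class $\sum_{i\in J}a_iD_i$. Then $a_i\geq0$ for all $i\in J$. If moreover $E$ contains no component of any $\Xb_{J\setminus\{j\}}$, then
\begin{equation}\label{mov}
m^J_{jj}a_i\geq m^J_{ji}a_j\qquad(i,j\in J).
\end{equation}
\end{proposition}

\begin{proof}
For $|J|=1$, take degrees. Let $|J|\geq2$. By Lemma \ref{transitive}, $E$ has the same multiplicity along all components of $\Xb_{J\setminus\{j\}}$. Removing these components only lowers $a_j$. So we may assume that $E$ contains none of them, for every $j$.

Then $E$ restricts to a $G^F$-stable effective divisor on $\Xb_{J\setminus\{j\}}$. On this stratum $\sum_im^J_{ji}D_i=H_j=0$, so the restriction has class
\[
\sum_{i\in J\setminus\{j\}}\Big(a_i-\frac{m^J_{ji}}{m^J_{jj}}a_j\Big)D_i.
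\]
The induction hypothesis gives \eqref{mov}. For $i\neq j$ we deduce
\[
m^J_{ii}m^J_{jj}a_i\geq m^J_{ji}m^J_{ii}a_j\geq m^J_{ji}m^J_{ij}a_i,
\]
and $a_i\geq0$ follows from \eqref{minors}.
\end{proof}

\subsection{Proof of Theorem A}

The class $D$ is $G^F$-invariant. If it is represented by an effective $\QQ$-divisor, it is also represented by the average of the translates of that divisor. Hence (1) follows from Proposition \ref{induction} and \eqref{telescope}, the converse being clear.

If a multiple of $D$ has no fixed component, then a general member contains no boundary component, and neither does its average. This gives the inequalities in (2). Conversely, assume these inequalities. They imply $a_j\geq0$ as above. For each $j$, the class $D$ is then the sum of $(a_j/m_{jj})H_j$ and a non-negative combination of the $D_i$ with $i\neq j$. So the stable base locus of $D$ lies in $\bigcap_j\bigcup_{i\neq j}D_i$, which has codimension $2$.

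For (3), note that on the curve $\Xb_{\{j\}}$ the class $H_j$ is ample and the other $H_i$ vanish. \qed

\subsection{Proof of Theorem B}

Denote the ring by $R$. It is a domain of transcendence degree $2r$ over $k$. Let $d_i\in R$ be the canonical section of $\Ocal(D_i)$. By Lemma \ref{classes}(3), a multiple of $H_i=\sum_jm_{ij}D_j$ has a section $h_i\in R$ with no zero on $D_i$. Let $R'$ be the subring generated by the $d_i$ and the $h_i$.

Fix $J$. By Lemmas \ref{classes}(4) and \ref{positive}, $\sum H_i$ is a combination with positive coefficients of the $D_j$ for $j\in J$ and the $H_i$ for $i\notin J$, and these $r$ classes are linearly independent. We can therefore choose monomials $\mu_J$, all of the same ample degree, such that $\mu_J$ involves exactly the variables $d_j$ for $j\in J$ and $h_i$ for $i\notin J$.

Since $d_i$ and $h_i$ have no common zero, neither do the $\mu_J$. They define a finite morphism to a projective space. Hence the degree zero part of $R[1/\mu_J]$ is finite over the ring generated by the quotients $\mu_{J'}/\mu_J$. Moreover, the $r$ variables in $\mu_J$ are units of $R[1/\mu_J]$ whose degrees span a subgroup of finite index in $\ZZ^r$. It follows that $R[1/\mu_J]$ is finite over $R'[1/\mu_J]$. In particular, $R'$ is a polynomial ring.

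The minimal polynomial of an element of $R$ over the fraction field of $R'$ has coefficients in every $R'[1/\mu_J]$. As $\mu_\emptyset$ and $\mu_{\{1,\dots,r\}}$ are coprime, these coefficients lie in $R'$. So $R$ lies in the integral closure of $R'$ in a finite extension of its fraction field, and is finite over $R'$. \qed

\section{Retractions onto the strata}\label{sec-retraction}

\subsection{Definition}\label{def-phi}

Let $Y$ be the component of $\Xb_J$ attached to a rational parabolic subgroup $P^-$. Choose a rational opposite $P$, and put $L=P\cap P^-$ and $U=R_u(P)$. We identify the flag variety $\Bcal_L$ with the set of Borel subgroups of $P^-$. Write $Y^\circ\subset Y$ for the open Deligne--Lusztig variety of $L$.

The open $P$-orbit $O\subset\Bcal$ consists of the Borel subgroups that are opposite to some Borel subgroup of $P$. The map $(u,b)\mapsto ub$ is an isomorphism $U\times\Bcal_L\to O$. The projection $O\to\Bcal_L$ commutes with $F$, and it is $P$-equivariant when $P$ acts on $\Bcal_L$ through $P/U$.

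Consider the line of type $t$ through a point $b\in\Bcal_L$. If $t\in S_J$, it lies in $\Bcal_L$. If $t\notin S_J$, it meets $O$ in the orbit of $b$ under a root subgroup contained in $U$. Thus the projection preserves the relative position $t$ for $t\in S_J$, and turns it into $1$ for $t\notin S_J$.

Projecting each $B_i$, we obtain a morphism $\varphi$ to $Y$ from the open subset of $\Xb$ where all the $B_i$ lie in $O$. This subset contains $Y$, and $\varphi|_Y$ is the identity. It also contains $X$ by Theorem \ref{known}(3), and $\varphi(X)\subset Y^\circ$. Note that $\varphi$ is invariant under $U^F$.

\subsection{Proof of Theorem C}

We must extend $\varphi$ to a neighborhood of a given point $x\in\Xb$. By Lemma \ref{transitive}, there is a rational Borel subgroup $B^*$ lying on all the boundary components through $x$. The finite group $\Gamma=(R_u(B^*)\cap P)^F$ stabilizes each of these components. Let $b^*$ be the image of $B^*\cap P$ in $L$. It is a rational Borel subgroup of $L$. Since $R_u(B^*)\cap U$ is connected, Lang's theorem shows that $\Gamma$ maps onto $R_u(b^*)^F$. Hence $\Gamma$ permutes transitively the rational Borel subgroups of $L$ that are opposite to $b^*$.

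Fix one of them, say $b_0$. Let $\Delta$ be a section of the anticanonical bundle of $\Bcal_L$ which is nonzero exactly at the Borel subgroups opposite to $b_0$. We pull back the translates $\gamma\Delta$, for $\gamma\in\Gamma$, to $Y$.

We claim that they have no common zero on $Y$. By Theorem \ref{known}(3) for $L$, the zero set of each of them is a union of boundary components. If they had a common zero, then by Lemma \ref{transitive}(2) they would all vanish at some rational Borel subgroup $b'$ of $L$. But two chambers of a thick spherical building have a common opposite (\cite[3.30]{Tits}). So some $\gamma b_0$ is opposite to $b'$, a contradiction.

The $\gamma\Delta$ therefore define a finite morphism $\psi\colon Y\to\PP^N$. Put $f_\gamma=\varphi^*(\gamma\Delta/\Delta)$. These are units on $X$, and $f_{\gamma\gamma'}=f_\gamma\cdot\gamma(f_{\gamma'})$. If $D$ is a boundary component through $x$, then $\gamma\mapsto\ord_D(f_\gamma)$ is a homomorphism from the finite group $\Gamma$ to $\ZZ$, hence zero. Thus all the $f_\gamma$ are regular at $x$, and $\psi\circ\varphi$ extends to a neighborhood $V$ of $x$. Now $\varphi$ is a rational section of the finite morphism $V\times_{\PP^N}Y\to V$. It extends because $V$ is normal. \qed

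\section{The full effective cone}

\subsection{Two reductions}

For a smooth projective variety $V$ over $k$, the space $\Pic(V)_\QQ$ is the space of numerical classes, since $\Pic^0(V)(k)$ is a torsion group. We say that $V$ is polyhedral if the cone $\Eff(V)$ spanned in it by the effective divisors is finitely generated. This holds if the Cox ring is finitely generated. The next two lemmas are standard; compare \cite{Okawa} for the first, and the use of Mordell--Weil groups in \cite{Totaro} for the second.

\begin{lemma}\label{image}
Let $f\colon V\to V'$ be a surjective morphism of smooth projective varieties over $k$. If $V$ is polyhedral, so is $V'$.
\end{lemma}

\begin{proof}
By Stein factorization and taking norms, a class on $V'$ has an effective multiple if and only if its pullback does. So $\Eff(V')$ is the preimage of $\Eff(V)$ under a linear map.
\end{proof}

Iterating the cyclic shift brings us back to the original word. Hence polyhedrality of $\Xb$ is unchanged by cyclic shifts. Exchanging two adjacent commuting letters does not change $\Xb$. In types $A_2$, $A_3$, $B_2$, ${}^2A_3$, $G_2$ and ${}^3D_4$, all the words are related by these two operations, so we may choose the word freely.

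\begin{lemma}\label{criterion}
Let $\Sigma$ be a smooth projective surface over an algebraically closed field, with a surjective morphism to a curve, and let $N$ be the class of a fiber. If the cone of effective numerical classes is finitely generated, then the components of the fibers span $N^\perp$. In particular, no class of negative square is orthogonal to all of them.
\end{lemma}

\begin{proof}
Let $\alpha$ be orthogonal to all fiber components. For small $\varepsilon>0$, the class $N+\varepsilon\alpha$ is non-negative on a finite set of irreducible curves generating the cone, so it is nef. Thus $\alpha^2\geq0$. By the Hodge index theorem, $\alpha$ is a multiple of $N$.
\end{proof}

\subsection{Types $A_2$ and $A_3$}

\begin{lemma}\label{grid}
Let $K$ be a field and $c\in K\setminus\{0,1\}$. In characteristic $3$, assume $c\neq-1$. Then the effective cone of the blow-up $\Sigma_c$ of $\PP^2_K$ at the nine points of $\{0,1,c\}^2$ is not finitely generated.
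\end{lemma}

\begin{proof}
The cone is unchanged by field extension, so we assume $K$ algebraically closed. The cubics $x(x-z)(x-cz)$ and $y(y-z)(y-cz)$ define a morphism $\Sigma_c\to\PP^1$, and the exceptional curves are sections. A fiber with $m$ components contains at least $m-1$ lines, each passing through three of the nine points.

Apart from the six lines of the two given cubics, such a line is the graph of an affine map permuting $\{0,1,c\}$. These maps form a subgroup of the symmetric group on three letters. If it were the whole group, its elements of order $3$ would be commutators, hence translations. This forces characteristic $3$ and $c=-1$. So there are at most three further lines. The fiber components thus span a space of dimension at most $1+2+2+3=8$, while $N^\perp$ has dimension $9$.
\end{proof}

\begin{proposition}\label{typeA}
The variety $\Xb$ is not polyhedral for $\SL_3(\FF_q)$ with $q\geq4$, nor for $\SL_4(\FF_q)$ with any $q$.
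\end{proposition}

\begin{proof}
For the standard word, $\Xb$ is the variety of flags with $F(V_i)\subset V_{i+1}$, and it maps birationally to $\PP^r$ through $V_1$. For $r=2$ it is the blow-up of all rational points. If $q\geq4$, some $c\in\FF_q$ satisfies the hypothesis of Lemma \ref{grid}, and $\Xb$ maps onto $\Sigma_c$.

For $r=3$, take affine coordinates $x,y,t$ on $\PP^3$ and put $K=k(t)$. The surface $\Sigma_t$ over $K$ has the same function field as $\Xb$. Its nine exceptional curves define the same valuations as the blow-ups of the rational lines $x=a$, $y=b$ with $a,b\in\{0,1,t\}$. Its line at infinity corresponds to the blow-up of the rational line common to the planes $t=\text{const}$. Its other prime divisors come from surfaces in $\PP^3$.

The morphism $\Xb\to\PP^3$ has fibers of positive dimension over each rational line. It therefore factors through the blow-up of that line near its generic point. So every prime divisor of $\Sigma_t$ is a prime divisor of $\Xb$. Forgetting the other prime divisors gives a linear map $\Pic(\Xb)\to\Pic(\Sigma_t)$, which maps the effective cone onto the effective cone. We conclude by Lemma \ref{grid}.
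\end{proof}

\subsection{The two exceptional surfaces}

\begin{lemma}\label{plane}
Let $q\leq3$, and let $m\colon\PP^2(\FF_q)\to\QQ_{\geq0}$ have sum at most $1$ on every line. Then $\sum m(x)^2\leq1$. Equality requires $\max m\geq1/3$.
\end{lemma}

For $q=3$ this says that a certain polytope with $26$ facets in hyperbolic $13$-space has finite volume. That polytope occurs in Heckman's study of Allcock's ball quotient (\cite{Heckman}). We give a direct proof.

\begin{proof}
Let $a\geq b\geq c\geq d\geq e$ be the five largest values of $m$, and put $Q=\sum m(x)^2$. The $q+1$ lines through a point of value $a$ give
\begin{equation}\label{mass}
\sum m(x)\leq a+(q+1)(1-a)\leq4-3a.
\end{equation}
If $a\leq1/3$, then $Q\leq a(4-3a)=1-(1-a)(1-3a)$, and we are done. So assume $a\geq 1/3$.

Any two points are collinear, so $b\leq\beta:=\min(a,1-a)$. Any five points contain three collinear ones. For $q=2$ this is clear. For $q=3$, a set of five points with no three collinear would meet every line in $0$ or $2$ points, and the lines through an outside point would split it into pairs. Hence $c+d+e\leq1$, and $e\leq1/3$. Using \eqref{mass}, we get
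\begin{align*}
Q&\leq a^2+4e(1-a)+b(b-e)+c(c-e)+d(d-e)\\
&\leq a^2+4e(1-a)+\beta(\beta-e)+\beta(1-3e)\\
&=a^2+\beta^2+\beta+4e(1-a-\beta).
\end{align*}
For $a\geq1/2$, this equals $1-(2a-1)(1-a)$. For $1/3\leq a\leq1/2$, it is at most $1-(1-2a)(3a-1)/3$.
\end{proof}

\begin{proposition}\label{exceptional}
For $\SL_3(\FF_2)$ and $\SL_3(\FF_3)$, the Cox ring of $\Xb$ is finitely generated.
\end{proposition}

\begin{proof}
The boundary curves are the exceptional curves $E_x$ and the strict transforms of the rational lines. Let $\Ncal$ be the cone of classes that are non-negative on all of them. Up to scaling, a nonzero class in $\Ncal$ is $N=H_1-\sum m(x)E_x$, with $m$ as in Lemma \ref{plane}. By that lemma and the Cauchy--Schwarz inequality, any two classes in $\Ncal$ have non-negative product. So $\Ncal$ lies in its dual, which is the cone spanned by the boundary curves. Every other irreducible curve has its class in $\Ncal$. Hence the boundary curves generate $\Eff(\Xb)$, and $\Ncal$ is the nef cone.

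We show that $N$ is semiample. If $N^2>0$, this holds on any projective surface over $\overline{\FF}_p$ (\cite[Corollary 0.3]{Keel}). Assume $N^2=0$. Then $\max m\geq1/3$, and \eqref{mass} gives $-K\cdot N=3-\sum m(x)\geq0$, where $K$ is the canonical class.

If $-K\cdot N>0$, a multiple of $N$ moves, by Riemann--Roch. Its moving part is nef and orthogonal to $N$. So it is proportional to $N$ and has square zero, and it is base point free.

If $K\cdot N=0$, then $q=3$ and $m$ equals $1/3$ at nine points and $0$ elsewhere. The remaining four points meet every line, so they form a line. Then $3N$ is the class of the base point free pencil spanned by $x^3-xz^2$ and $y^3-yz^2$, in suitable coordinates.

Thus the nef cone is spanned by finitely many semiample classes. For a surface, this means that $\Xb$ is a Mori dream space, and its Cox ring is finitely generated (\cite[Proposition 2.9]{HK}; see \cite{Okawa} for arbitrary characteristic).
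\end{proof}

\subsection{Types $B_2$ and ${}^2A_3$}

\begin{proposition}\label{typeB}
In types $B_2$ and ${}^2A_3$, the surface $\Xb$ is not polyhedral.
\end{proposition}

\begin{proof}
Give $k^4$ its standard symplectic form, and write $V^{(q)}$ for the image of a subspace under the $q$-Frobenius. Put $\Phi(x,y)=xy^q-x^qy$. The condition $V_1\perp V_1^{(q)}$ defines the smooth surface
\[
\Sigma\colon\quad \Phi(x_0,x_1)+\Phi(x_2,x_3)=0
\]
in $\PP^3$. In type $B_2$, for a suitable word, $\Xb$ consists of the isotropic flags with $V_1+V_1^{(q)}\subset V_2$. In type ${}^2A_3$, we may take $F(V_1,V_2,V_3)=(V_3^{(q)\perp},V_2^{(q)\perp},V_1^{(q)\perp})$. Then, for a suitable word, $\Xb$ is defined by $V_3=V_1^{(q)\perp}$ and $V_1+V_1^{(q^2)}\subset V_2$.

In both cases $V_1$ gives a birational morphism $\Xb\to\Sigma$ with a curve over each $\FF_q$-point. Hence $\Xb$ maps onto the blow-up $\Sigma'$ of $\Sigma$ at its $q+1$ points on the line $x_2=x_3=0$.

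The fiber of $(x_2:x_3)\colon\Sigma'\to\PP^1$ over $(t_2:t_3)$ is the plane curve
\[
\Phi(x_0,x_1)+\Phi(t_2,t_3)z^{q+1}=0.
\]
It is either smooth, or a union of lines on which $(x_0:x_1)$ is constant. Let $\zeta\neq1$ satisfy $\zeta^{q+1}=1$. The automorphism that multiplies $x_0$ and $x_1$ by $\zeta$ preserves every fiber component.

The line $\ell=\{(x:y:y:x)\}$ lies on $\Sigma$ and avoids the blown-up points. It has $\ell^2=1-q$ and is disjoint from its image $\zeta\ell$. So $\ell-\zeta\ell$ is orthogonal to all fiber components and has negative square. Apply Lemmas \ref{criterion} and \ref{image}.
\end{proof}

\subsection{Types ${}^2A_4$ and ${}^2F_4$}

\begin{proposition}\label{irregular}
In types ${}^2A_4$ and ${}^2F_4$, the surface $\Xb$ is not polyhedral.
\end{proposition}

\begin{proof}
Let $S_J$ consist of the two middle nodes of the Dynkin diagram, and use the notation of section \ref{sec-retraction}. Then $Y$ is the Hermitian curve or the Suzuki curve, and has positive genus (\cite{HansenC}). On $Y\times Y$, the diagonal minus one fiber of each projection has negative square and is orthogonal to the fibers. So $Y\times Y$ is not polyhedral. It suffices to show that $(\varphi,\varphi\circ g)\colon\Xb\to Y\times Y$ is surjective for some $g\in G^F$.

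Suppose not, and let $N$ be the fiber class of $\varphi$. Then $N\cdot g^*N=0$ for all $g$. By the Hodge index theorem $g^*N$ is a positive multiple of $N$. It equals $N$ because $g$ has finite order. So $\varphi$ has degree one on every translate $gY$, and is injective on it.

Choose a rational Borel subgroup $B\subset P$ and a rational maximal torus of $B\cap L$. Let $g\in G^F$ represent the product of the reflections at the two end nodes. This element sends each positive root of $L$ to a positive root outside $L$. Hence $gR_u(B\cap L)^Fg^{-1}\subset U^F$. This group stabilizes $gY$ and acts nontrivially on it. That contradicts the invariance of $\varphi$ under $U^F$.
\end{proof}

\subsection{Types $G_2$ and ${}^3D_4$}

Let $\alpha_2$ be the long simple root of $G_2$, or the central simple root of $D_4$. We use the word $(s_1,s_2)$ and the retraction $\varphi\colon\Xb\to Y$ for $J=\{1\}$. Take positive roots with respect to a rational Borel subgroup of $P$ and a rational maximal torus of $L$ contained in it. Let $\theta$ be the highest root, and $Z=U_\theta$ its root subgroup.

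The group $U$ is a Heisenberg group. The subgroup $Z$ is central in $U$ and normal in $P$, and $Z^F\simeq\FF_q$. The quotient $V=U/Z$ is a vector space defined over $\FF_q$, on which $\theta^\vee$ acts by scalar multiplication. The commutator is a bilinear form $V\times V\to Z$.

\begin{lemma}\label{center}
Every fiber component of $\varphi$ that is not a boundary curve is stable under $Z^F$.
\end{lemma}

\begin{proof}
For $b\in\Bcal_L$, let $U_b\subset U$ be the root subgroup such that the line of type $s_2$ through $b$ meets $O$ in $U_b\cdot b$. By section \ref{def-phi}, the points of $X$ over a point $(b_0,b)\in Y^\circ$, where $b=F(b_0)$, are the triples
\[
(ub_0,\ ub,\ F(u)b)\qquad\text{with }u\in U,\quad u^{-1}F(u)\in U_b\setminus\{1\}.
\]
The curve $\{u\in U\mid u^{-1}F(u)\in U_b\}$ is a $U^F$-torsor over $U_b\simeq\mathbb A^1$. Let $C$ be its component through $1$, and let $\Gamma\subset U^F$ be the stabilizer of $C$. As $Z$ is central, it suffices to show that $Z^F\subset\Gamma$.

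Conjugation by $\theta^\vee(\FF_q^\times)$ preserves $C$. So the image of $\Gamma$ in $V$ is an $\FF_q$-subspace. Let $V_0$ be its $k$-span. The map $C\to V/V_0$ is $\Gamma$-invariant. It descends to a morphism $\sigma\colon\mathbb A^1\to V/V_0$ with
\[
F(\sigma(x))-\sigma(x)=xv,
\]
where $v$ spans the image of $U_b$. A polynomial $f^q-f$ never has degree one, so $v=0$. Thus $V_0$ contains the image of $U_b$. Being $F$-stable, it contains the image of $U_{F^m(b)}$ for all $m\geq0$.

We have $\Bcal_L=(\PP^1)^\delta$, with $\delta=1$ for $G_2$ and $\delta=3$ for ${}^3D_4$. No coordinate of $b$ is fixed by $F^\delta$, since otherwise $b_0$ would be rational. So $b$ and $F^\delta(b)$ are opposite. The pair $(U_b,U_{F^\delta(b)})$ is therefore $L$-conjugate to $(U_{\alpha_2},U_{\theta-\alpha_2})$. These two long root subgroups do not commute, in any characteristic. Hence the commutator form is nonzero on $V_0$, and the commutators of $\Gamma$ fill $Z^F$.
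\end{proof}

\begin{proposition}\label{hexagon}
In types $G_2$ and ${}^3D_4$, the surface $\Xb$ is not polyhedral.
\end{proposition}

\begin{proof}
Put $(n,e)=(q,2q)$ for $G_2$, and $(n,e)=(q^3,q+q^2)$ for ${}^3D_4$. Formula \eqref{matrix} gives
\begin{equation}\label{hexclasses}
D_1=(n+1)H_1-H_2,\qquad D_2=(q+1)H_2-(n+e)H_1.
\end{equation}
The dual graph of the boundary is the building of $G^F$. It is a generalized hexagon, so it has diameter $6$ and girth $12$. We call the components of $D_1$ points, and those of $D_2$ lines. Each line meets $n+1$ points, and each point meets $q+1$ lines.

By \eqref{hexclasses} and Lemma \ref{classes}(3), lines have self-intersection $-(n+e)$, and points are smooth rational curves of self-intersection $-1$. Let $\Sigma$ be the surface obtained by contracting the points. On $\Sigma$, lines have self-intersection $1-e$. Two distinct lines have intersection number $1$ if they meet a common point, and $0$ otherwise.

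We measure distances in the building from the vertex $P$, which is a line. Every vertex is $P^F$-conjugate to one in the standard apartment. There, a vertex at distance $d$ is defined by a cocharacter that makes the angle $d\pi/6$ with $\theta^\vee$. It follows that $Z^F$ fixes the vertices at distance at most $3$, and acts freely on the others. The vertices at distance $6$ are the $U^F$-translates of $Y$. They are sections of $\varphi$, so they are not fiber components.

Suppose that $\Xb$ is polyhedral, and let $z\in Z^F\setminus\{1\}$. By Lemma \ref{criterion}, $Y-zY$ is numerically a combination of fiber components. Subtract from this relation its average over $Z^F$. The left side does not change. By Lemma \ref{center}, only boundary curves at distance $4$ or $5$ remain on the right. Pushing forward to $\Sigma$, we get
\begin{equation}\label{relation}
Y-zY\equiv\sum_\ell c_\ell\,\ell,
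\end{equation}
where $\ell$ runs over the lines at distance $4$, and the $c_\ell$ sum to zero over each $Z^F$-orbit.

A point at distance $5$ has only one neighbor at distance $4$. A point at distance $3$ has $q$ such neighbors, and they form one $Z^F$-orbit. Thus two distinct lines at distance $4$ meet on $\Sigma$ exactly when they lie in the same orbit. So the right side of \eqref{relation} has intersection number
\[
(1-e)c_\ell-c_\ell=-ec_\ell
\]
with $\ell$.

The line $Y$ meets exactly $n+1$ lines at distance $4$, one for each of its points. They lie in distinct orbits, as the graph has no cycle of length $6$. Each of them therefore has intersection number $1$ with $Y-zY$, and coefficient $-1/e$ in \eqref{relation}. Intersecting \eqref{relation} with $Y$, we find
\[
-\frac{n+1}{e}=Y^2-Y\cdot zY\leq1-e.
\]
This says $e(e-1)\leq n+1$, which is false in both cases for every $q\geq2$.
\end{proof}

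\subsection{Proof of Theorem D}

The implication (i)$\Rightarrow$(ii) is clear, and (iii)$\Rightarrow$(i) is Proposition \ref{exceptional}. Assume that (iii) fails.

If $r=2$, the type is one of $A_2$, $B_2$, $G_2$, ${}^2A_3$, ${}^2A_4$, ${}^3D_4$, ${}^2F_4$. Then (ii) fails by Propositions \ref{typeA}, \ref{typeB}, \ref{irregular} and \ref{hexagon}.

If $r\geq3$, the Dynkin diagram has an $F$-stable subdiagram of the following type:
\[
\begin{array}{c|c|c|c|c}
(G,F)& A_r,\ D_r,\ E_r& B_r,\ C_r,\ F_4& {}^2A_{2r-1},\ {}^2D_{r+1},\ {}^2E_6& {}^2A_{2r}\\ \hline
S_J& A_3& B_2& {}^2A_3& {}^2A_4
\end{array}
\]
By Theorem C, $\Xb$ maps onto a Coxeter variety of that type. The latter is not polyhedral, whatever the value of $q$. So (ii) fails by Lemma \ref{image}. \qed

\subsection{Other elements of the Weyl group}

We close with a comment on the scope of these results. The variety $\Xb$ is defined for any word in the simple reflections, and we have not answered Questions 1 and 2 in that generality. When an $F$-orbit occurs twice in the word, Lemma \ref{classes}(3) fails, and so does the description of the effective classes in Theorem A. For example, the word $(s,s)$ for $\SL_2(\FF_q)$ gives $\PP^1\times\PP^1$, with the diagonal and the graph of Frobenius as its boundary. The two rulings are effective, but they are not non-negative combinations of these two curves.

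\end{document}
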